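\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
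\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cenv}{C^*_{\mathrm{env}}}

\begin{document}

\title[Self-adjoint weak closures]{All separable spectrally normed operator algebras admit a self-adjoint weak closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which separable operator algebras have a completely isometric representation in which their unit ball is strongly dense in the unit ball of a von Neumann algebra. This happens exactly when the norm of each matrix $a$ over the algebra is the supremum of the spectral radii of the products $ax$, where $x$ runs over contractive matrices over the algebra. A second identity of the same kind decides when the von Neumann algebra can be $B(\H)$. The proof is a Baire category argument which produces von Neumann summands of the bidual. As a consequence we recover the theorems of Read and of Dor-On and Linden without Read's isometries or road colorings, and we characterize the higher-rank graphs that admit a self-adjoint weakly closed algebra.
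\end{abstract}

\maketitle

\section{Introduction}

Weakly closed non-self-adjoint algebras are useful invariants for representations of Cuntz and graph C*-algebras. In their work on the structure of free semigroup algebras, Davidson, Katsoulis and Pitts \cite{DKP01} asked whether such an algebra can be self-adjoint. Read \cite{Rea05} gave a surprising answer by building two isometries with orthogonal ranges whose WOT-closed algebra is $B(\H)$, and Davidson \cite{Dav06} simplified the construction. Kennedy \cite{Ken11} later proved that self-adjointness is the only obstruction to the existence of wandering vectors.

Davidson, Dor-On and Li \cite{DDL19} used the Road Coloring Theorem to transfer Read's example to finite, transitive, aperiodic, in-degree regular graphs. Dor-On and Linden then settled the problem for finite graphs.

\begin{theorem}[Dor-On and Linden \cite{DL18}] \label{t:DL}
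A finite directed graph has a fully supported Cuntz-Krieger family with self-adjoint WOT-closed algebra precisely when it is a disjoint union of transitive graphs. For a transitive graph other than a cycle, this algebra can be taken to be $B(\H)$.
\end{theorem}

These graph constructions are assembled from Read's particular isometries, and they do not reveal which property of the underlying norm-closed algebra is responsible. Yet the phenomenon also occurs in algebras of a very different kind. Orr and Peters \cite{OP95} represented the standard triangular UHF algebra as a weakly dense subalgebra of $B(\H)$, and irreducible representations of limit algebras and semicrossed products were studied further in \cite{DK02, Kat04}. The purpose of this paper is to identify the responsible property for arbitrary separable operator algebras.

\begin{hypothesis}
Throughout, $\A$ is a non-zero separable operator algebra, that is, a norm-closed algebra of Hilbert space operators with its matrix norms. No identity or approximate identity is assumed.
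\end{hypothesis}

A \emph{C*-cover} of $\A$ is a C*-algebra generated by a completely isometric copy of $\A$. The C*-envelope $\Cenv(\A)$ is the smallest C*-cover, and a $*$-representation of it which is completely isometric on $\A$ is faithful. We refer to \cite{BL04} for these facts and for biduals of operator algebras. We write $\ball(\cdot)$ for the closed unit ball and $\rho(\cdot)$ for the spectral radius. A homomorphism and its matrix amplifications are denoted by the same letter.

\begin{definition}
A completely contractive homomorphism $\pi:\A\to B(\H)$ is a \emph{Read representation} if $\pi(\ball\A)$ is a strongly dense subset of the unit ball of a von Neumann algebra $\fM\subseteq B(\H)$. It is \emph{transitive} if $\fM=B(\H)$.
\end{definition}

Thus the WOT-closure of $\pi(\A)$ is self-adjoint, and the conclusion of Kaplansky's density theorem holds. For Cuntz-Krieger families of a transitive graph which is not a cycle, the second requirement is automatic by \cite[Section 9]{DDL19}, which extends \cite{DLP05}.

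\begin{definition}
We say that $\A$ is \emph{spectrally normed} if for all $n$ and $a\in M_n(\A)$,
\[
\|a\|=\sup\{\ \rho(ax)\ |\ x\in\ball M_n(\A)\ \}.
\]
\end{definition}

In a C*-algebra the supremum is attained at $x=a^*/\|a\|$, so this is a form of the C*-identity which makes no mention of adjoints. Our main theorem shows that it forces the adjoints to reappear in a weak closure.

\begin{theorem} \label{t:main}
The following are equivalent for a separable operator algebra $\A$.
\begin{enumerate}[\upshape (i)]
\item $\A$ has a completely isometric Read representation.
\item $\A$ is spectrally normed.
\item For all $n$ and all $a\in M_n(\A)$ of norm one,
\[
\sup\{\ \|a+axa\|\ |\ x\in\ball M_n(\A)\ \}=2.
\]
\item For every C*-cover $\B$ of $\A$ there is a central projection $z\in\B^{**}$ such that $\B^{**}z\subseteq\A^{**}$ and $a\mapsto az$ is completely isometric on $\A$.
\item The pure states of $\Cenv(\A)$ whose GNS representation restricts to a transitive Read representation of $\A$ form a dense $G_\delta$ subset of the pure state space.
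\end{enumerate}
In this case the representation in {\upshape (i)} can be chosen to extend to a countable direct sum of irreducible $*$-representations of any given C*-cover.
\end{theorem}

The algebras for which one irreducible representation suffices have a similar description.

\begin{theorem} \label{t:BH}
The following are equivalent for a separable operator algebra $\A$, where $x$ and $y$ range over $\ball M_n(\A)$.
\begin{enumerate}[\upshape (i)]
\item $\A$ has a completely isometric transitive Read representation.
\item $\sup_{x,y}\rho(axby)=\|a\|\|b\|$ for all $n$ and all $a,b\in M_n(\A)$.
\item $\sup_{x,y}\|a+axbya\|=2$ for all $n$ and all $a,b\in M_n(\A)$ of norm one.
\end{enumerate}
In this case the representation in {\upshape (i)} can be chosen to extend to an irreducible $*$-representation of any given C*-cover.
\end{theorem}

These criteria concern only the norms of $\A$, so they can be tested in any convenient completely isometric representation. We test them in the left regular representation of a category, and obtain the higher-rank form of Theorem \ref{t:DL}.

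Recall from \cite{KP00} that a $k$-graph is a countable category $\Lambda$ with a degree functor $d:\Lambda\to\bN^k$ having the unique factorization property. When $\Lambda$ is finitely aligned, a \emph{Cuntz-Krieger family} $(S_\mu)_{\mu\in\Lambda}$ is the image of the generators under a non-degenerate representation of the algebra $C^*(\Lambda)$ of \cite{RSY04}. It is \emph{fully supported} if $S_v\ne0$ for each vertex $v$. We call $\Lambda$ \emph{strongly connected} if there is a path from every vertex to every other. Following \cite{LS10}, it is \emph{aperiodic} if for any distinct paths $\mu,\nu$ with the same source there is a path $\tau$ with $\mu\tau\Lambda\cap\nu\tau\Lambda=\emptyset$. For a transitive $1$-graph with at least one edge this means that the graph is not a cycle; it is unrelated to the period used in road coloring.

\begin{theorem} \label{t:kgraph}
A finitely aligned $k$-graph $\Lambda$ has a fully supported Cuntz-Krieger family whose WOT-closed algebra is self-adjoint if and only if $\Lambda$ is a disjoint union of strongly connected $k$-graphs. If $\Lambda$ is strongly connected and aperiodic, this algebra can be taken to be $B(\H)$ with $\H$ separable.
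\end{theorem}

The main difficulty in Theorem \ref{t:main} is that (ii) only allows us to reverse the action of one matrix on one vector, approximately, and in a representation which depends on the matrix and on the error. We overcome this by studying a generic infinite matrix over $\A$. For such a matrix the reversal is exact in the bidual, and the rows and columns of the matrix contain all of $\A$ in their closed spans. The perturbation we use is in the spirit of Bishop's theorem on peak points \cite{Bis59} and of Lindenstrauss' work on norm-attaining operators \cite{Lin63}. Peak projections in the bidual of an operator algebra were developed by Hay \cite{Hay07}, and non-commutative versions of Bishop's boundary were studied by Clou\^atre and Thompson \cite{CT23}. For free semigroup algebras, the idea of locating the self-adjoint part by a projection in the algebra comes from \cite{DKP01}.

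There are four further sections. Section \ref{s:read} collects basic properties of Read representations. Section \ref{s:generic} contains the construction of von Neumann summands of the bidual. In Section \ref{s:cat} we verify the norm identities for algebras of categories. In Section \ref{s:main} we assemble the proofs of the three theorems, and end with examples and remarks.

\section{Read representations} \label{s:read}

Fix a C*-cover $\B$ of $\A$. We identify $\A^{**}$ with the weak* closure of $\A$ in $\B^{**}$, and put
\[
\N=\A^{**}\cap(\A^{**})^*,
\]
where the outer star denotes adjoints. This is a weak*-closed $*$-subalgebra of $\B^{**}$. By Goldstine's theorem, $\ball M_n(\A)$ is weak* dense in $\ball M_n(\A^{**})$. Every completely contractive representation $\pi$ of $\A$ or of $\B$ extends to a weak*-continuous one $\widetilde\pi$ of the bidual. We use without comment that the weak and strong operator closures of a convex set agree.

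For a contraction $c$ on a Hilbert space, let $\fix(c)$ be the projection onto its fixed vectors. By the mean ergodic theorem, $\fix(c)$ is the strong limit of $\frac1N(c+\dots+c^N)$. Hence it belongs to every weak*-closed algebra containing $c$.

We first show that density of the unit ball passes to matrices.

\begin{lemma} \label{l:matrix}
Let $\pi$ be a Read representation with von Neumann algebra $\fM$. Then $\pi(\ball M_n(\A))$ is strongly dense in $\ball M_n(\fM)$ for every $n$.
\end{lemma}

\begin{proof}
By compactness, $\widetilde\pi$ maps $\ball\A^{**}$ onto $\ball\fM$. If $c\in\ball\A^{**}$ and $\widetilde\pi(c)=I$, then $\widetilde\pi(\fix(c))=I$. So the set of projections $p\in\A^{**}$ with $\widetilde\pi(p)=I$ is non-empty. It is directed downwards since $p\wedge q=\fix(pq)$, and therefore it has a least element $p_0$.

Given a unitary $u\in\fM$, lift $u$ and $u^*$ to contractions $c,c'\in p_0\A^{**}p_0$. Both $\fix(cc')$ and $\fix(c'c)$ dominate $p_0$, so $cc'=c'c=p_0$. An invertible contraction with contractive inverse is unitary, whence $c'=c^*$ and $c\in\N$. Thus $\widetilde\pi(\N)=\fM$. A contractive homomorphism between C*-algebras is a $*$-homomorphism, so $\widetilde\pi$ maps $\ball M_n(\N)$ onto $\ball M_n(\fM)$. Goldstine's theorem completes the proof.
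\end{proof}

Kadison's iteration \cite{Kad57} now shows that transitive Read representations are algebraically irreducible, with control of norms.

\begin{lemma} \label{l:kadison}
Let $\pi:\A\to B(\H)$ be a transitive Read representation. For unit vectors $\xi,\eta\in\H^n$ and $0<\eps<1$ there is $x\in M_n(\A)$ with $\pi(x)\eta=\xi$ and $\|x\|\le(1-\eps)^{-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:matrix}, for every $\zeta\in\H^n$ there is $x\in M_n(\A)$ with $\|x\|\le\|\zeta\|$ and $\|\zeta-\pi(x)\eta\|\le\eps\|\zeta\|$. Apply this to $\xi$ and then to the successive errors, and sum the resulting series.
\end{proof}

Our Read representations will all come from the next observation.

\begin{lemma} \label{l:summand}
Let $z\in\B^{**}$ be a central projection with $\B^{**}z\subseteq\A^{**}$, and let $\pi$ be a $*$-representation of $\B$ with $\widetilde\pi(z)=I$. Then $\pi|_{\A}$ is a Read representation with von Neumann algebra $\pi(\B)''$.
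\end{lemma}

\begin{proof}
We have $\ball\pi(\B)''=\widetilde\pi(\ball(\B^{**}z))\subseteq\widetilde\pi(\ball\A^{**})$. The last set is the weak* closure of $\pi(\ball\A)$.
\end{proof}

Finally, we record an inequality linking the two kinds of conditions in our theorems. If $a,x\in\ball M_n(\A)$, then
\begin{equation} \label{e:rho}
\max_{\omega\in\bT}\|a+\omega axa\|\ \ge\ \rho(ax)+\rho(ax)^2.
\end{equation}
Indeed, choose $\omega$ so that $\rho(ax)$ lies in the spectrum of $y=\omega ax$. Then $\|a+ya\|\ge\|(a+ya)\omega x\|=\|y+y^2\|$, and the spectral mapping theorem applies.

\section{Von Neumann summands of the bidual} \label{s:generic}

Let $\K$ be the compact operators on $\ell^2$, with matrix units $E_{ij}$. Let $\A_\infty$ be the closure of $\bigcup_nM_n(\A)$ in $\B\otimes\K$. It is a separable Banach algebra. For $0\neq a\in\A_\infty$, let
\[
F(a)=\{\ \psi \text{ a state of }\B\otimes\K\ |\ \psi(aa^*)=\|a\|^2\ \}.
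\]
This is a non-empty weak*-compact face of the state space, so it contains a pure state.

The first lemma turns a property of some almost norming vector for every matrix into a property of every norming state for most matrices.

\begin{lemma} \label{l:perturb}
Let $\X\subseteq\ball\A_\infty$, and suppose that $\sup_{x\in\X}\|a+axa\|=2$ for every $a\in\A_\infty$ of norm one. For $0<\delta<1$, let $O(\X,\delta)$ be the set of non-zero $a\in\A_\infty$ for which there is $x\in\X$ with
\[
\re\psi(ax)>(1-\delta)\|a\|\qquad\text{for all }\psi\in F(a).
\]
Then $O(\X,\delta)$ is open and dense in $\A_\infty$.
\end{lemma}

\begin{proof}
Let $a\in O(\X,\delta)$ with witness $x$, and suppose that $a_j\to a$ with $a_j\notin O(\X,\delta)$. Choose $\psi_j\in F(a_j)$ with $\re\psi_j(a_jx)\le(1-\delta)\|a_j\|$. A weak* cluster point $\psi$ of $(\psi_j)$ is a positive contractive functional with $\psi(aa^*)=\|a\|^2$. So $\psi\in F(a)$ and $\re\psi(ax)\le(1-\delta)\|a\|$, a contradiction. Hence the set is open.

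Since the set is invariant under positive scalars, it remains to approximate an element $a$ of norm one. Let $0<\eps<\delta/3$, and choose $x\in\X$ so that $y=ax$ satisfies $\|a+ya\|\ge2-\eps^2/2$. Put $a'=(1+\eps y)a$. Then $\|a'-a\|\le\eps$, and
\[
1+\eps\ \ge\ \|a'\|\ \ge\ \|a+ya\|-(1-\eps)\|ya\|\ \ge\ 1+\eps-\eps^2/2.
\]
For $\psi\in F(a')$, extended to the unitization, the inequality $aa^*\le1$ gives
\[
(1+\eps)^2-2\eps^2\le\|a'\|^2\le\psi\big((1+\eps y)(1+\eps y)^*\big)\le1+2\eps\re\psi(y)+\eps^2.
\]
Thus $\re\psi(y)\ge1-\eps$. As $a'x=y+\eps y^2$, we conclude that
\[
\re\psi(a'x)\ge1-2\eps>(1-\delta)(1+\eps)\ge(1-\delta)\|a'\|.
\]
Therefore $a'\in O(\X,\delta)$.
\end{proof}

The second generic property is the reason for using infinite matrices.

\begin{definition}
An element $a\in\A_\infty$ is \emph{full} if for all $b\in\A$ and all $j$, the element $b\otimes E_{1j}$ is a norm limit of elements $ma$, and $b\otimes E_{j1}$ is a norm limit of elements $am$, where $m$ ranges over finitely supported scalar matrices.
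\end{definition}

\begin{lemma} \label{l:full}
The full elements form a dense $G_\delta$ subset of $\A_\infty$.
\end{lemma}

\begin{proof}
Fix $b$, $j$ and $\delta>0$. The set of $a$ for which $\|ma-b\otimes E_{1j}\|<\delta$ for some $m$ is open. It is dense, because for $a\in M_n(\A)$ with $n\ge j$ and any $\eps>0$ we have
\[
\eps^{-1}E_{1,n+1}\big(a+\eps\, b\otimes E_{n+1,j}\big)=b\otimes E_{1j}.
\]
Columns are treated in the same way. Since $\A$ is separable, countably many such conditions suffice, and Baire's theorem applies.
\end{proof}

We now show that one matrix with both properties produces a summand of $\B^{**}$ lying inside $\A^{**}$.

\begin{proposition} \label{p:central}
Let $a\in\A_\infty$ be full, and suppose that $a\in O(\ball\A_\infty,1/l)$ for all $l\ge2$. Then there is a central projection $z\in\B^{**}$ such that $\B^{**}z\subseteq\A^{**}$ and $\psi(z\otimes1)=1$ for all $\psi\in F(a)$.
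\end{proposition}

\begin{proof}
We may assume that $\|a\|=1$. Represent $(\B\otimes\K)^{**}=\B^{**}\mathbin{\bar\otimes}B(\ell^2)$ as a von Neumann algebra on a Hilbert space, and let $\W$ be the weak* closure of $\A_\infty$ in it. Then $\W$ is an algebra whose elements have all their matrix entries in $\A^{**}$. Let $q$ be the spectral projection of $aa^*$ for the set $\{1\}$. A state $\psi$ lies in $F(a)$ exactly when its normal extension satisfies $\psi(q)=1$.

Let $x_l$ witness that $a\in O(\ball\A_\infty,1/l)$, and let $X\in\ball\W$ be a weak* cluster point of $(x_l)$. For a unit vector $\zeta$ in the range of $q$ we have
\[
\re\langle X\zeta,a^*\zeta\rangle=\re\langle aX\zeta,\zeta\rangle=1.
\]
Hence $X\zeta=a^*\zeta$ and $aX\zeta=\zeta$. Conversely, a vector $\zeta$ fixed by the contraction $aX$ is fixed by $X^*a^*$. Then $\|a^*\zeta\|=\|\zeta\|$, so $\zeta$ is in the range of $q$. Therefore $q=\fix(aX)\in\W$. Put $v=a^*q$. Then
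\[
v=Xq\in\W,\qquad v^*=qa\in\W,\qquad av=v^*v=q.
\]
In particular, all entries of $q$ and of $v$ lie in $\N$.

Consider the weak*-closed subspaces
\[
L=\{\ y\in\N\ |\ \A^{**}y\subseteq\N\ \}\quad\text{and}\quad R=\{\ y\in\N\ |\ y\A^{**}\subseteq\N\ \}.
\]
Since $\N$ is a subalgebra of $\A^{**}$, both are two-sided ideals of $\N$. By weak* continuity, membership in $L$ or $R$ can be tested against elements of $\A$. Given $b\in\A$ and $j$, fullness provides scalar matrices $m_i$ and $m_i'$ with
\[
(b\otimes E_{1j})v=\lim_i m_iav=\lim_i m_iq,\qquad
q(b\otimes E_{j1})=\lim_i qam'_i=\lim_i v^*m'_i.
\]
The right-hand sides have entries in $\N$. So $bv_{jk}\in\N$ and $q_{kj}b\in\N$ for all $k$. This shows that the entries of $v$ lie in $L$ and the entries of $q$ lie in $R$. As $q_{jk}=\sum_iv_{ij}^*v_{ik}$, the entries of $q$ lie in $L$ as well.

The weak*-closed ideal $L\cap R$ equals $\N z$ for a central projection $z$ of $\N$. By the previous paragraph $q\le z\otimes1$, so $\psi(z\otimes1)=1$ for $\psi\in F(a)$. If $b\in\A^{**}$, then $bz$ and $zb$ belong to $\N$, and so they commute with $z$. This gives
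\[
bz=zbz=zb.
\]
Since $z$ is self-adjoint and $\A$ generates $\B$, it follows that $z$ is central in $\B^{**}$. Finally, $\N z$ is a weak*-closed $*$-algebra containing $\A z$, so $\B^{**}z=\N z\subseteq\A^{**}$.
\end{proof}

\begin{corollary} \label{c:irred}
Let $a$ and $z$ be as in Proposition \ref{p:central}, and let $\psi\in F(a)$ be pure. The GNS representation of $\psi$ has the form $\pi\otimes\id$, where $\pi$ is an irreducible representation of $\B$ with $\widetilde\pi(z)=I$. Moreover, $\pi|_{\A}$ is a transitive Read representation and $\|(\pi\otimes\id)(a)\|=\|a\|$.
\end{corollary}

\begin{proof}
Every irreducible representation of $\B\otimes\K$ has the form $\pi\otimes\id$ with $\pi$ irreducible. The projection $\widetilde\pi(z)$ is central and non-zero, so it equals $I$, and Lemma \ref{l:summand} applies. The last equality holds because $\psi(aa^*)=\|a\|^2$.
\end{proof}

\section{Left regular representations of categories} \label{s:cat}

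Let $\C$ be a countable category which is left and right cancellative. We identify objects with identity morphisms, and write $r$ and $s$ for range and source, so that $pq$ is defined when $s(p)=r(q)$. Products are only written when defined. We assume in this section that $\C$ is \emph{strongly connected}, meaning that $u\C v\neq\emptyset$ for all objects $u,v$.

The left regular representation on $\ell^2(\C)$ is given by $\lambda(p)\delta_q=\delta_{pq}$ if $s(p)=r(q)$, and by $\lambda(p)\delta_q=0$ otherwise. The operators $\lambda(p)$ are linearly independent. We call their linear combinations \emph{polynomials}, and denote the norm closure of the polynomials by $\T_+(\C)$.

\begin{definition}
We write $p\perp q$ if $p\C\cap q\C=\emptyset$. For $p,q$ with the same source, we write $p\sim q$ if there is no $t$ with $pt\perp qt$.
\end{definition}

Note that $\lambda(p)^*\lambda(p)=\lambda(s(p))$, and that $p\perp q$ implies $\lambda(p)^*\lambda(q)=0$. Also, $p\perp q$ implies $pt\perp qt'$. By left cancellation, $gp\perp gq$ holds if and only if $p\perp q$.

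\begin{lemma} \label{l:sim}
The relation $\sim$ is an equivalence relation. If $p\sim q$ then $pt\sim qt$, and $gp\sim gq$ holds if and only if $p\sim q$.
\end{lemma}

\begin{proof}
Only transitivity is not immediate. Let $p\sim q\sim q'$, and let $t$ be given. There are $u,u'$ with $ptu=qtu'$, and then $w,w'$ with $qtu'w=q'tu'w'$. Hence $ptuw=q'tu'w'$, so $pt\perp q't$ fails.
\end{proof}

Equivalent morphisms have the same range and source. By Lemma \ref{l:sim}, the rule $\bar\lambda(p)\delta_{[q]}=\delta_{[pq]}$ defines partial isometries on $\ell^2(\C/{\sim})$ which depend only on the class $[p]$. They satisfy $\bar\lambda(p)^*\bar\lambda(p)=\bar\lambda(s(p))$, and $\bar\lambda(p)^*\bar\lambda(q)=0$ when $p\perp q$.

Suppose now that for some $k\ge0$ there is a functor $d:\C\to\bZ^k$ such that
\begin{equation} \label{e:degree}
p\sim q\ \text{ and }\ d(p)=d(q)\quad\Longrightarrow\quad p=q.
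\end{equation}
For $\theta\in\bT^k$, the rule $\pi_\theta(\lambda(p))=\theta^{d(p)}\bar\lambda(p)$ defines a homomorphism on polynomials. For a finitely supported $\xi:\C\to\bC^n$, put $\xi_\theta=\sum_p\theta^{d(p)}\xi(p)\otimes\delta_{[p]}$. For a polynomial matrix $a$ we then have
\begin{equation} \label{e:fourier}
(a\xi)_\theta=\pi_\theta(a)\xi_\theta\qquad\text{and}\qquad\|\xi\|^2=\int_{\bT^k}\|\xi_\theta\|^2\,d\theta,
\end{equation}
where the second identity follows from \eqref{e:degree}.

The next lemma compresses a polynomial matrix to a multiple of an isometry with almost no loss of norm. The device of appending a word to make ranges orthogonal goes back to Cuntz \cite{Cun77}. We fix an object $o$, and let $\H_o$ be the range of $\bar\lambda(o)$.

\begin{lemma} \label{l:compress}
Let $a$ be an $n\times n$ polynomial matrix, and let $0<c<\|a\|$. There are a contractive polynomial column $V=V\lambda(o)$, a contractive polynomial row $R=\lambda(o)R$, a point $\theta\in\bT^k$ and a number $\beta>c$ such that $\pi_\theta(RaV)$ is $\beta$ times an isometry of $\H_o$.
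\end{lemma}

\begin{proof}
The subspaces $\ell^2(\C v)$ reduce $\lambda$. So there are an object $v$ and a finitely supported $\xi:\C v\to\bC^n$ with $\|a\xi\|>c\|\xi\|$. Let $F$ be the union of the supports of $\xi$ and $a\xi$. Choose $m\in v\C$ to maximize the number of pairs $p,q\in F$ with $pm\perp qm$. Extending $m$ on the right preserves these relations, so we may assume that $s(m)=o$. By maximality, any two elements of $Fm$ are related by $\perp$ or by $\sim$. Right multiplication by $m$ is an isometry on $\ell^2(\C v)$ which commutes with $\lambda$. After applying it, we may assume that $\xi$ and $a\xi$ are supported in $Fm$.

By \eqref{e:fourier} there is $\theta$ with $\|\pi_\theta(a)\xi_\theta\|>c\|\xi_\theta\|$, and we rescale so that $\|\xi_\theta\|=1$. Let $p_1,\dots,p_J\in Fm$ represent the classes which meet $Fm$, so that $p_i\perp p_j$ for $i\ne j$. Write
\[
\xi_\theta=\sum_j\alpha_j\otimes\delta_{[p_j]}\quad\text{and}\quad\pi_\theta(a)\xi_\theta=\sum_j\beta_j\otimes\delta_{[p_j]},
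\]
with columns $\alpha_j,\beta_j\in\bC^n$. Put $\beta=(\sum_j\|\beta_j\|^2)^{1/2}>c$ and
\[
V=\sum_j\theta^{-d(p_j)}\alpha_j\otimes\lambda(p_j).
\]
Then $V^*V=\lambda(o)$. A linear combination of operators $\bar\lambda(p)$ with $s(p)=o$ is determined by its value at $\delta_{[o]}$, so
\[
\pi_\theta(aV)=\sum_j\beta_j\otimes\bar\lambda(p_j).
\]
This is $\beta$ times an isometry on $\H_o$. To define $R$, let $U=\{r(p_1),\dots,r(p_J)\}$, and choose $t_u\in o\C u$ for each $u\in U$. There are two cases.

Suppose first that $g\perp h$ for some $g,h\in o\C o$. The elements $g^lh$ for $l\ge0$ are pairwise orthogonal, so we may choose pairwise orthogonal $g_{i,u}\in o\C o$ for $1\le i\le n$ and $u\in U$. Let $R$ be the row with entries $R_i=\sum_{u\in U}\lambda(g_{i,u}t_u)$. Then
\[
R^*R=I_n\otimes\sum_{u\in U}\lambda(u)\quad\text{and}\quad\pi_\theta(R)^*\pi_\theta(R)=I_n\otimes\sum_{u\in U}\bar\lambda(u).
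\]
So $R$ is a contraction, and $\pi_\theta(R)$ is isometric on the range of $\pi_\theta(aV)$.

Suppose next that no two elements of $o\C o$ are orthogonal. Then $p\sim o$ for every $p\in o\C o$, since in a relation $pt\perp t$ we could extend $t$ to have source $o$. Put $t_j=t_{r(p_j)}$. The objects $r(p_j)$ are distinct, since $r(p_i)=r(p_j)$ with $i\neq j$ would give $t_jp_i\perp t_jp_j$. Let
\[
R=\beta^{-1}\sum_j\theta^{-d(t_j)}\beta_j^*\otimes\lambda(t_j).
\]
The $t_j$ have distinct sources, so $RR^*=\beta^{-2}\sum_j\|\beta_j\|^2\lambda(t_j)\lambda(t_j)^*\le I$. Moreover,
\[
\pi_\theta(RaV)=\beta^{-1}\sum_j\|\beta_j\|^2\,\bar\lambda(t_jp_j)=\beta\,\bar\lambda(o).\qedhere
\]
\end{proof}

\begin{proposition} \label{p:cat}
Let $\C$ be a countable, cancellative, strongly connected category.
\begin{enumerate}[\upshape (1)]
\item If $\C$ has a functor $d$ satisfying \eqref{e:degree}, then $\T_+(\C)$ satisfies condition {\upshape (iii)} of Theorem \ref{t:main}.
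\item If $p\sim q$ implies $p=q$, then $\T_+(\C)$ satisfies condition {\upshape (iii)} of Theorem \ref{t:BH}.
\end{enumerate}
\end{proposition}

\begin{proof}
The suprema in both conditions depend continuously on $a$ and $b$. So it is enough to treat polynomial matrices of norm one. Let $0<c<1$.

For (1), take $V$, $R$ and $\theta$ from Lemma \ref{l:compress}, and put $W=RaV$. The operator $\pi_{\theta'}(W)$ leaves $\H_o$ invariant and depends norm-continuously on $\theta'$. Hence it is bounded below by $c$ on $\H_o$ for all $\theta'$ in a set of measure $\kappa>0$. By \eqref{e:fourier},
\[
\|W^N\|^2\ge\|W^N\delta_o\|^2=\int_{\bT^k}\|\pi_{\theta'}(W)^N\delta_{[o]}\|^2\,d\theta'\ge\kappa c^{2N}.
\]
Thus the contraction $x=VR$ satisfies $\rho(ax)=\rho(W)\ge c$. Now use \eqref{e:rho} and let $c\to1$.

For (2) we may take $k=0$, so that $\pi_\theta$ is the identity map. Apply Lemma \ref{l:compress} to $a$ and to $b$, obtaining $V_a,R_a$ and $V_b,R_b$. With $x=V_aR_b$ and $y=V_bR_a$ we get
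\[
\rho(axby)=\rho\big((R_aaV_a)(R_bbV_b)\big)\ge c^2,
\]
as the last product is a multiple of an isometry of $\H_o$ by a number larger than $c^2$. Now use \eqref{e:rho} with $xby$ in place of $x$.
\end{proof}

\section{Self-adjoint weak closures} \label{s:main}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t:main}]
That (ii) implies (iii) follows from \eqref{e:rho}.

Assume (iii), and let $\B$ be a C*-cover. By continuity, the hypothesis of Lemma \ref{l:perturb} holds for $\X=\ball\A_\infty$. By Lemmas \ref{l:perturb} and \ref{l:full} and Baire's theorem, there is a dense sequence $(a_i)$ in $\A_\infty$ whose terms satisfy the hypotheses of Proposition \ref{p:central}. Let $z_i$ and $\pi_i$ be the central projections and irreducible representations given by that proposition and by Corollary \ref{c:irred}. Put
\[
z=\bigvee_iz_i\qquad\text{and}\qquad\pi=\bigoplus_i\pi_i.
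\]
Since $\A^{**}$ is a weak*-closed subspace containing each ideal $\B^{**}z_i$, it contains $\B^{**}z$. The map $\pi\otimes\id$ preserves the norm of each $a_i$, so $\pi$ is completely isometric on $\A$. As $\widetilde\pi(z)=I$, the map $a\mapsto az$ is completely isometric too. This proves (iv). By Lemma \ref{l:summand}, $\pi|_{\A}$ is a Read representation, which proves the final assertion of the theorem.

Still assuming (iii), take $\B=\Cenv(\A)$. Then $\pi$ is faithful, so the vector states of the $\pi_i$ are dense in the pure state space \cite[Proposition 3.4.1]{Dix77}. Hence the set in (v) is dense. By Kaplansky's density theorem, a pure state $\varphi$ belongs to this set if and only if for all $b\in\ball\B$, all $c_1,\dots,c_m\in\B$ and all $l\ge1$ there is $x\in\ball\A$ with
\[
\sum_{j=1}^m\varphi\big(c_j^*(x-b)^*(x-b)c_j\big)<1/l.
\]
For fixed $b,c_1,\dots,c_m,l$ this is an open condition on $\varphi$, and it suffices to take $b$ and the $c_j$ from countable dense sets. This proves (v).

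That (iv) implies (i) follows from Lemma \ref{l:summand}, applied to the representation $b\mapsto bz$.

Assume (i), with representation $\pi$, and let $a\in M_n(\A)$ have norm one. By Lemma \ref{l:matrix} there is a net $(x_\alpha)$ in $\ball M_n(\A)$ with $\pi(x_\alpha)\to\pi(a)^*$ strongly. Then
\[
\liminf_\alpha\|a+ax_\alpha a\|\ge\|\pi(a)+\pi(a)\pi(a)^*\pi(a)\|=2,
\]
which gives (iii).

Finally, assume (v). The GNS representations of a dense set of pure states have faithful direct sum. So for $a\in M_n(\A)$ and $0<c<\|a\|$ there are a transitive Read representation $\pi$ and a unit vector $\xi$ with $t=\|\pi(a)\xi\|>c$. Lemma \ref{l:kadison} gives $x\in\ball M_n(\A)$ which maps $\pi(a)\xi$ to $t'\xi$ for some $t'>c$. Hence $\rho(ax)=\rho(xa)>c$. Since $\rho(ax)\le\|a\|$ always holds, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BH}]
Assume (i), with representation $\pi$. Let $0<c<\|a\|$ and $0<c'<\|b\|$, and choose unit vectors $\xi,\xi'$ with $\|\pi(a)\xi\|>c$ and $\|\pi(b)\xi'\|>c'$. By Lemma \ref{l:kadison} there are contractions $x,y\in M_n(\A)$ with $\pi(ya)\xi=c\xi'$ and $\pi(xb)\xi'=c'\xi$. Then $\rho(axby)=\rho(xbya)\ge cc'$, which gives (ii). That (ii) implies (iii) follows from \eqref{e:rho}.

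Assume (iii), and let $\B$ be a C*-cover. Choose a dense sequence $(b_i)$ in the unit sphere of $\A_\infty$, and put
\[
\X_i=\{\ xb_iy\ |\ x,y\in\ball\A_\infty\ \}.
\]
By continuity, each $\X_i$ satisfies the hypothesis of Lemma \ref{l:perturb}. By Baire's theorem there is a full element $a$, which we may normalize to have norm one, lying in $O(\X_i,1/l)$ for all $i$ and all $l\ge2$. Since $\X_i\subseteq\ball\A_\infty$, Proposition \ref{p:central} applies to $a$. Let $\psi$ and $\pi$ be as in Corollary \ref{c:irred}. For all $i$ and $l$ there are contractions $x,y$ with
\[
1-1/l<\re\psi(axb_iy)\le\|(\pi\otimes\id)(b_i)\|.
\]
So $\pi\otimes\id$ is isometric on $\A_\infty$, and $\pi|_{\A}$ is a completely isometric transitive Read representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kgraph}]
Suppose that a fully supported family $(S_\mu)$ generates a self-adjoint algebra $\fS$. If there were a path $\mu$ with no path from $r(\mu)$ back to $s(\mu)$, then $S_\mu\fS S_\mu=0$. Hence $S_\mu=S_\mu S_\mu^*S_\mu=0$, contradicting $S_\mu^*S_\mu=S_{s(\mu)}\ne0$. So every path has a return path, and $\Lambda$ is a disjoint union of strongly connected $k$-graphs.

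For the converse we use the theorem of Dor-On and Katsoulis \cite{DK20} that $\Cenv(\T_+(\Lambda))=C^*(\Lambda)$, with the canonical identification of generators, for every finitely aligned $\Lambda$. By unique factorization, $\Lambda$ is cancellative and distinct paths of equal degree are orthogonal. Thus the degree functor satisfies \eqref{e:degree}. By Proposition \ref{p:cat}(1) and Theorem \ref{t:main}, each strongly connected component has a Cuntz-Krieger family which gives an isometric Read representation of its algebra. The direct sum of these families is fully supported. Its WOT-closed algebra contains the projections onto the summands, so it is a direct sum of von Neumann algebras.

Aperiodicity says precisely that $\mu\sim\nu$ implies $\mu=\nu$. So the last assertion follows from Proposition \ref{p:cat}(2) and Theorem \ref{t:BH}. The Hilbert space is separable because it carries an irreducible representation of a separable C*-algebra.
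\end{proof}

For finite $1$-graphs this is Theorem \ref{t:DL}, and for one vertex with two loops it is Read's theorem. Neither result was used above. Condition (v) of Theorem \ref{t:main} shows in addition that Read's example exhibits the generic behavior of irreducible Cuntz families. The following examples indicate the scope of the criteria beyond graphs.

\begin{example}
Let $D$ be a countable integral domain which is not a field. Let $P$ be its $ax+b$ monoid, consisting of pairs $(b,a)$ with $a\ne0$ and with product $(b,a)(c,d)=(b+ac,ad)$. Given distinct $p=(b,a)$ and $p'=(b',a')$, choose $c\in\{0,1\}$ with $u=b+ac-b'-a'c\ne0$, and then choose $d\neq0$ with $u\notin dD$. For $t=(c,d)$, the first coordinates of $ptP$ and $p'tP$ lie in different cosets of $dD$, so $pt\perp p't$. By Proposition \ref{p:cat}(2), $\T_+(P)$ has a completely isometric representation with WOT-closure $B(\H)$.
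\end{example}

\begin{example}
Let $P$ be a submonoid of a countable group $G$, and suppose that $P$ contains an element $c$ which is central in $G$ and satisfies $G=\bigcup_Nc^{-N}P$. Braid monoids, and all Artin monoids of spherical type, are of this kind \cite{BS72}. The increasing subspaces $\ell^2(c^{-N}P)$ each carry a copy of the left regular representation of $P$, so $\T_+(P)$ embeds completely isometrically in $C^*_r(G)$. If $a$ is a polynomial matrix of norm one, then $x=\lambda(c^N)a^*$ is a polynomial matrix over $P$ for large $N$, and $ax$ is normal of norm one. By \eqref{e:rho}, Theorem \ref{t:main} applies to $\T_+(P)$.
\end{example}

\begin{example}
The standard triangular UHF algebra is the limit of upper triangular matrix algebras under the embeddings $a\mapsto I_N\otimes a$. Let $a$ be a matrix of norm one over a finite stage, and let $J_N$ be the upper triangular nilpotent Jordan block. Then $x=J_N\otimes a^*$ is a contraction over a later stage, and $\|a+axa\|\ge\|I_N+J_N\|$, which tends to $2$. So Theorem \ref{t:main} applies. Here $\rho(ax)=0$, which shows that (iii) can be much easier to check than (ii).
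\end{example}

\begin{remark}
A uniform algebra on a compact metric space is spectrally normed, as one sees by taking $x$ to be a constant matrix. The representations of Corollary \ref{c:irred} are then evaluations at points whose support projections lie in $\A^{**}$, that is, at peak points. So our argument contains Bishop's theorem \cite{Bis59} that peak points are norming.

The matrix levels in Theorem \ref{t:main} cannot be omitted. Give the tridisc algebra the matrix norms obtained by taking the supremum over all of its contractive representations. Then $\|a\|=\rho(a)$ for every element $a$. A completely isometric Read representation would embed this algebra in an abelian C*-algebra, and then all of its contractive representations would be completely contractive. This is false by Parrott's example \cite{Par70}.
\end{remark}

\begin{remark}
Density of the unit ball is part of our definition of a Read representation. For finitely aligned higher-rank graphs, Theorem \ref{t:kgraph} and its proof show that this requirement does not change which graphs occur. For general operator algebras we have not characterized the existence of a self-adjoint weak closure without it. In particular, we do not know whether the weaker identity $\|a\|^2=\sup_{\|x\|\le1}\|axa\|$, at all matrix levels, is enough for that conclusion.
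\end{remark}

\end{document}
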